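\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Construction}[equation]{Construction}

\setlist[enumerate]{label=(\roman*),font=\normalfont}
\renewcommand{\P}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\kb}{\bar k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{R}

\begin{document}

\title{Unirational Fano threefolds of higher geometric Picard rank}
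\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero, the smooth Fano threefolds of Picard rank one and geometric Picard rank at least two form eight families. Kuznetsov and Prokhorov settled the unirationality problem for the six geometrically rational ones. We treat the other two. A form of a double cover of $(\P^1)^3$ of Picard rank one is unirational if and only if it has a rational point. A form of a Verra threefold of Picard rank one is unirational if it has a rational point outside an explicit locus, which is empty in general. It follows that in all eight families unirationality is equivalent to the Zariski density of rational points, and over real and $p$-adic fields to the existence of one such point.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a field of characteristic zero, and let $X$ be a smooth Fano threefold over $k$ with $\rho(X)=1$. The Picard rank may grow after passing to an algebraic closure $\kb$. When it does, $X_{\kb}$ belongs to one of eight deformation families, determined by Prokhorov \cite{Pro13}; see also \cite{CFST16,KP24}. Six of them consist of rational threefolds. The other two have anticanonical degree twelve, and their members are irrational \cite{AB92}. They are
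\begin{itemize}
\item the double covers of $\P^1\times\P^1\times\P^1$ branched along a smooth divisor of tridegree $(2,2,2)$;
\item the \emph{Verra threefolds}. An \emph{ordinary} one is a smooth divisor of bidegree $(2,2)$ in $\P^2\times\P^2$. A \emph{special} one is a double cover of a smooth divisor of bidegree $(1,1)$, branched along a smooth anticanonical surface.
\end{itemize}

All these threefolds are unirational over $\kb$, and one asks whether a single $k$-point makes them unirational over $k$. The model is the theorem of Segre, Manin and Koll\'ar on cubic hypersurfaces \cite{Man86,Kol02}. Kuznetsov and Prokhorov gave a positive answer for geometrically rational Fano threefolds of Picard rank one. The case $\rho(X_{\kb})=1$ is in \cite{KP23}, and the six rational families above are in \cite{KP24}. Their arguments do not cover the two families of degree twelve, which are the subject of this paper.

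Over $\kb$ a threefold in either family has a conic bundle structure, and a second fibration provides a rational multisection. When $\rho(X)=1$ the Galois group permutes these fibrations, and none of them descends to $k$. We work instead with curves having the same degree with respect to all of them. For the first family this gives a complete answer.

\begin{introthm}\label{intro:double}
Let $X$ be a smooth Fano threefold over $k$ with $\rho(X)=1$, such that $X_{\kb}$ is a double cover of $(\P^1)^3$ branched in tridegree $(2,2,2)$. Then $X$ is $k$-unirational if and only if $X(k)\neq\varnothing$.
\end{introthm}

The preimage in $X$ of a general curve of tridegree $(1,1,1)$ has an equation $y^2=G(t)$ with $\deg G=6$. We look for a cubic $y=R(t)$ which meets it five times at the given point $p$, so that the sixth intersection is again rational. This goes back to Segre's use of asymptotic lines on quartic threefolds \cite{Seg60} and to Manin's curves on del Pezzo surfaces of degree two \cite{Man86}. Contact of order five was used by Salgado and van Luijk on del Pezzo surfaces of degree one \cite{SvL14}.

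For general $p$ the curves with this contact form a conic bundle over $\P^2$, and the difficulty is that such a conic bundle need not have a rational point. The main observation is that Lagrange interpolation parametrizes a bisection of it over $k$, whatever the coefficients of $X$ are. Variants of the same computation handle the special positions of $p$.

For Verra threefolds we have to avoid certain points, which we call exceptional (Definition~\ref{def:exceptional}).

\begin{introthm}\label{intro:verra}
Let $X$ be a smooth Fano threefold over $k$ with $\rho(X)=1$, such that $X_{\kb}$ is a Verra threefold.
\begin{enumerate}
\item If $X$ has a $k$-point which is not exceptional, then $X$ is $k$-unirational.
\item An exceptional point lies on a singular fiber of each of the two conic bundles of $X_{\kb}$, unless $X_{\kb}$ is special and the point lies on the ramification divisor.
\item If $X_{\kb}$ is a general ordinary Verra threefold, then there are no exceptional points.
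\end{enumerate}
\end{introthm}

Here we use the genus-one curves $E\subset X$ of bidegree $(2,2)$, and send $p\in E$ to the point $p'$ with $3p+p'\sim-K_X|_E$. Roth and Iskovskikh used this correspondence for complex double quadrics, and \cite[Section~9]{Mas26} describes it by means of the relative Abel--Jacobi map. The exceptional points are those which the correspondence does not move. They are analogous to the ramification and generalized Eckardt points in the criterion of Salgado--Testa--V\'arilly-Alvarado for del Pezzo surfaces of degree two \cite{STVA14}. We do not know whether $X$ is unirational when $X(k)$ is nonempty and all its known points are exceptional. This is the only case of the question that we leave open in the eight families.

Together with \cite{KP24}, the two theorems give the following criterion. Recall that $k$ is \emph{large} if every smooth integral $k$-variety with a $k$-point has a Zariski dense set of them. The real and $p$-adic fields are large \cite{Pop96}.

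\begin{introthm}\label{intro:all}
Let $X$ be a smooth Fano threefold over $k$ with $\rho(X)=1$ and $\rho(X_{\kb})\geq2$. Then $X$ is $k$-unirational if and only if $X(k)$ is Zariski dense. These conditions are equivalent to $X(k)\neq\varnothing$ if $k$ is large, if $X_{\kb}$ is not a Verra threefold, or if $X_{\kb}$ is a general ordinary Verra threefold.
\end{introthm}

Taking $k=\C(t)$, we obtain a statement about complex fourfolds which needs no generality assumption.

\begin{introthm}\label{intro:mori}
Let $\mathcal X\to\P^1$ be a complex Mori fiber space of dimension four whose general fiber is smooth and has Picard rank at least two. Then $\mathcal X$ is unirational.
\end{introthm}

\subsection*{Organization of the paper}
Section~\ref{sec:models} gives equations for the two families over $k$. Section~\ref{sec:osculating} sets up the osculating curves, and Section~\ref{sec:double} proves Theorem~\ref{intro:double}. Section~\ref{sec:verra} is devoted to Theorem~\ref{intro:verra}. Theorems~\ref{intro:all} and~\ref{intro:mori}, and an application to finite group actions, are in Section~\ref{sec:applications}.

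\section{Forms of degree twelve}\label{sec:models}

In this section we map $X$ to a Weil restriction of a projective space. The coordinates obtained in this way are used in the rest of the paper.

Let $X$ be as in Theorem~\ref{intro:double} or Theorem~\ref{intro:verra}, and let $p\in X(k)$. Denote by $\pi_i$ the projections of $X_{\kb}$ to the factors $\P^1$ or $\P^2$, and set $H_i=\pi_i^*\OO(1)$. The $H_i$ form a basis of $\Pic(X_{\kb})$ and generate the nef cone, and $-K_X=\sum H_i$ \cite{MM81}. Hence $\Gal(\kb/k)$ permutes them, and it does so transitively because $\rho(X)=1$. In particular, $\Pic(X)$ is generated by $-K_X$.

Let $L$ be the fixed field of the stabilizer of $H_1$. Since $X$ has a rational point, $H_1$ is the class of a line bundle on $X_L$. Its sections define a morphism $X_L\to\P^n_L$, with $n=1$ or $n=2$, and therefore a $k$-morphism
\begin{equation}\label{eq:weil}
X\longrightarrow\Res_{L/k}\P^n
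\end{equation}
which becomes the product of the $\pi_i$ over $\kb$. For a field $K\supset k$ we write $L_K=L\otimes_kK$.

Suppose that $n=1$, so that $[L:k]=3$. We denote the three conjugates of an element $x\in L_K$ by $x_1,x_2,x_3$. Choose an affine coordinate $u$ on $\P^1_L$ which vanishes at $p$. Over $\Res_{L/k}\Aff^1\simeq\Aff^3_k$ the double cover \eqref{eq:weil} has an equation
\begin{equation}\label{eq:cover}
w^2=F(u_1,u_2,u_3),
\end{equation}
where $F$ is a $k$-polynomial function of $u\in L$ and has degree at most two in each $u_i$.

\begin{Lemma}\label{lem:normal}
The coordinates can be chosen so that one of the following holds.
\begin{enumerate}
\item The point $p$ is a ramification point, and $F=u_1+u_2+u_3+(\text{terms of degree}\geq2)$.
\item The point $p$ is $(u,w)=(0,1)$, and $F=1+(\text{terms of degree}\geq2)$.
\end{enumerate}
In case \textup{(ii)} the coefficients of the $u_i^2$ are the conjugates of an element $A\in L$, and $A\neq0$ if and only if the discriminant of $F$ with respect to $u_1$ does not vanish at $p$.
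\end{Lemma}

\begin{proof}
The linear part of $F$ is $\Tr(\beta u)$ for some $\beta\in L$. If $F(0)=0$, then $\beta\neq0$ because the branch divisor is smooth. As $L$ is a field, we may take $\beta u$ as coordinate.

If $F(0)\neq0$, rescale $w$ so that $w(p)=1$. The substitution $u\mapsto u/(1+\gamma u)$ replaces $F$ by $\prod_i(1+\gamma_iu_i)^2F(u/(1+\gamma u))$, whose linear part is $\Tr((\beta+2\gamma)u)$. We take $\gamma=-\beta/2$. Then $F(u_1,0,0)=1+A_1u_1^2$, which gives the last assertion.
\end{proof}

Suppose now that $n=2$, so that $L=k(\sqrt d)$. A bar denotes conjugation over $k$. Choose coordinates $[x_0:z:w]$ on $\P^2_L$ in which $p$ maps to $[1:0:0]$. The image of \eqref{eq:weil} is a smooth hypersurface. On the chart $x_0=1$, the linear part of its equation is the trace of a nonzero linear form in $z,w$, and we take this form as the coordinate $w$. In the ordinary case $X$ is then given by
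\begin{equation}\label{eq:ordinary}
w+\bar w+a+\bar a+b+c+\bar c+e=0.
\end{equation}
Here $a,b,c,e$ have bidegrees $(2,0),(1,1),(2,1),(2,2)$ in $(z,w)$ and $(\bar z,\bar w)$, and $\bar b=b$, $\bar e=e$. In the special case $X$ is given by
\begin{equation}\label{eq:special}
w+\bar w+h=0,\qquad s^2=F(z,w,\bar z,\bar w).
\end{equation}
Here $h=\bar h$ has bidegree $(1,1)$, and $F=\bar F$ has degree at most two in each pair of variables. The coefficient of $z\bar z$ in $h$ is nonzero, since the divisor of bidegree $(1,1)$ is smooth.

\section{Osculating curves}\label{sec:osculating}

We now describe how to obtain new points on the double cover \eqref{eq:cover}. The curves we use depend on a parameter $\eps$, and dominance is tested by letting $\eps$ tend to zero.

\begin{Construction}\label{con:residual}
Let $K\supset k$ be a field and let $\lambda,a\in L_K$. Set
$$
P_a(t)=\prod_{i=1}^3(t-a_i),\qquad u_i(t)=\frac{\lambda_i}{t-a_i},\qquad G(t)=P_a(t)^2F(u(t)).
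$$
Then $G\in K[t]$ has degree at most six, and the curve $u(t)$ passes through the origin at $t=\infty$. Assume that $G$ has a square root $\sqrt G\in K((t^{-1}))$, and let $R\in K[t]$ be its polynomial part. If $G-R^2$ has degree one and its root $t_0$ satisfies $P_a(t_0)\neq0$, then
\begin{equation}\label{eq:residual}
(u,w)=\left(\frac{\lambda}{t_0-a},\ \frac{R(t_0)}{P_a(t_0)}\right)
\end{equation}
is a $K$-point of $X$. We call it the \emph{residual point} of $(\lambda,a)$.
\end{Construction}

When the $a_i$ are distinct, Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\sum_{i=1}^3\frac{a_i}{P_a'(a_i)}\cdot\frac1{t-a_i}=\frac{t}{P_a(t)},
\qquad\text{and hence}\qquad
\sum_{i=1}^3\frac{a_i}{P_a'(a_i)}=0.
\end{equation}

In case (ii) of Lemma~\ref{lem:normal} we always take $\sqrt G=P_a(t)\sqrt{F(u(t))}$, where $\sqrt F$ is the power series with constant term one. Let $c(\lambda,a)$ be the coefficient of $t^{-1}$ in $\sqrt G$.

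\begin{Lemma}\label{lem:contact}
In case \textup{(ii)} of Lemma~\ref{lem:normal} the following hold.
\begin{enumerate}
\item If $c(\lambda,a)=0$, then $\deg(G-R^2)\leq1$.
\item The polynomial $c$ is homogeneous of degree four in $(\lambda,a)$. The terms of degree $n$ of $\sqrt F$ give its part of degree $n$ in $\lambda$.
\item Squarefree monomials of $\sqrt F$ do not contribute to $\sqrt G-R$. For $\{i,j,l\}=\{1,2,3\}$, the monomials $u_i^2$ and $u_i^2u_j$ contribute respectively
$$
\frac{\lambda_i^2P_a'(a_i)}{t-a_i}\qquad\text{and}\qquad\frac{\lambda_i^2\lambda_j(a_i-a_l)}{t-a_i}.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
In $G-R^2=(\sqrt G-R)(\sqrt G+R)$ the second factor has degree three, and the first has degree at most $-2$ if $c=0$. This proves (i). The series $\sqrt G$ is homogeneous of degree three in $(t,\lambda,a)$, which proves (ii). Multiplying a squarefree monomial by $P_a$ gives a polynomial in $t$. Finally,
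$$
P_au_i^2=\lambda_i^2\frac{(t-a_j)(t-a_l)}{t-a_i},\qquad P_au_i^2u_j=\lambda_i^2\lambda_j\frac{t-a_l}{t-a_i},
$$
and (iii) follows by taking polar parts.
\end{proof}

From now on $K_0$ is the function field of $\Res_{L/k}\Aff^1$ and $K=K_0(\eps)$. Thus a $K$-point of $X$ is a rational map $\Aff^4_k\dashrightarrow X$. We write $O(\eps^n)$ for an expression all of whose coefficients vanish to order at least $n$ at $\eps=0$.

\begin{Lemma}\label{lem:limit}
Consider a $K$-point of $X$ with $u=\eps^m\phi+O(\eps^{m+1})$, where $m\geq1$ and $0\neq\phi\in L_{K_0}$. Let $Z\subset\P^2_{\kb}$ be the closure of the image of $[\phi_1:\phi_2:\phi_3]$. If $0\neq f\in\kb[u_1,u_2,u_3]$ vanishes at this point, then its homogeneous part of lowest degree vanishes on $Z$. In particular, if $Z=\P^2$, then $X$ is $k$-unirational.
\end{Lemma}

\begin{proof}
If $f_r$ is the part of lowest degree, then $f(u)=\eps^{mr}f_r(\phi)+O(\eps^{mr+1})$. When $Z=\P^2$ the $u_i$ are therefore algebraically independent, so the map $\Aff^4_k\dashrightarrow X$ is dominant.
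\end{proof}

\section{Double covers of \texorpdfstring{$(\P^1)^3$}{(P1)3}}\label{sec:double}

We prove Theorem~\ref{intro:double} by distinguishing three positions of the point $p$. In the first two, Construction~\ref{con:residual} gives a dominant map directly. In the third it gives a new rational point to which one of the first two applies.

\begin{Proposition}\label{prop:general}
In case \textup{(ii)} of Lemma~\ref{lem:normal}, if $A\neq0$, then $X$ is $k$-unirational.
\end{Proposition}

\begin{proof}
Let $\mu\in L_{K_0}$ be the generic element, and set
$$
\alpha=A\mu^2,\qquad\lambda=\frac{\mu}{P_\alpha'(\alpha)}.
$$
Since $L$ is a field, all the $A_i$ are nonzero. Hence $\alpha_1,\alpha_2,\alpha_3$ are algebraically independent over $\kb$. Put $x_i=A_i\lambda_i^2=\alpha_i/P_\alpha'(\alpha_i)^2$. By Lemma~\ref{lem:contact},
$$
c(\eps\lambda,a)=\tfrac12\eps^2q(a)+\eps^3\ell(a)+\eps^4m,\qquad q(a)=\sum_ix_iP_a'(a_i),
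$$
where $\ell$ is a linear form on $L_{K_0}$ and $m\in K_0$.

The quadratic form $q$ depends only on the differences of the $a_i$, so it is a form on the plane $L_{K_0}/K_0$. For $a_3=0$ it equals $x_1a_1^2+(x_3-x_1-x_2)a_1a_2+x_2a_2^2$. Its discriminant $(x_3-x_1-x_2)^2-4x_1x_2$ is nonzero, because at $\alpha_1=0$ we have $x_1=0$ and $x_2/x_3=\alpha_3/\alpha_2$. On the other hand, $q(\alpha)=0$ by \eqref{eq:lagrange}. Thus $q$ is a hyperbolic plane over $K_0$, and there is $\alpha'\in L_{K_0}$ such that $q(\alpha+r\alpha')=2r$ for all $r$. Set
$$
a=\alpha+r\alpha',\qquad r=-\frac{\eps\ell(\alpha)+\eps^2m}{1+\eps\ell(\alpha')}.
$$
Then $c(\eps\lambda,a)=0$ and $a=\alpha+O(\eps)$.

Apply Construction~\ref{con:residual} to $(\eps\lambda,a)$. By Lemma~\ref{lem:contact} and \eqref{eq:lagrange},
$$
\sqrt G-R=\frac{\eps^2}{2}\cdot\frac{t}{P_\alpha(t)}+O(\eps^3),\qquad\sqrt G+R=2P_\alpha(t)+O(\eps).
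$$
So $G-R^2=\eps^2t+O(\eps^3)$, and this polynomial has degree one by Lemma~\ref{lem:contact}(i). Its root is $t_0=O(\eps)$. The residual point is therefore defined, and has
$$
u=\eps\phi+O(\eps^2),\qquad\phi=-\lambda/\alpha.
$$

Set $y_i=A_i\phi_i^2=1/(\alpha_iP_\alpha'(\alpha_i)^2)$. On the chart $\alpha_3=1$,
$$
\frac{y_1}{y_2}=\frac{\alpha_2(\alpha_2-1)^2}{\alpha_1(\alpha_1-1)^2},\qquad
\frac{y_3}{y_2}=\frac{\alpha_2(\alpha_1-\alpha_2)^2}{(\alpha_1-1)^2}.
$$
The initial forms of these functions at the origin are $\alpha_2/\alpha_1$ and $\alpha_2(\alpha_1-\alpha_2)^2$. They are algebraically independent, so the two functions are as well. Hence $[\phi_1:\phi_2:\phi_3]$ is dominant, and Lemma~\ref{lem:limit} applies.
\end{proof}

\begin{Proposition}\label{prop:ramified}
In case \textup{(i)} of Lemma~\ref{lem:normal}, the threefold $X$ is $k$-unirational.
\end{Proposition}

\begin{proof}
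Let $a\in L_{K_0}$ be the generic element, and write $P=P_a=t^3-e_1t^2+e_2t-e_3$. Set $\lambda=a/P'(a)$, and let $f\in K_0$ be the value at $\lambda$ of the quadratic part of $F$. We apply Construction~\ref{con:residual} to $(\kappa\lambda,a)$, where $\kappa=\eps^2/(1-\eps^2f)$.

By \eqref{eq:lagrange} the linear part of $F$ contributes $\kappa tP(t)$ to $G$. The part of degree $n\geq2$ contributes $\kappa^n$ times a polynomial of degree at most $6-n$. Thus $G$ is a quartic with leading coefficient $\kappa+\kappa^2f=(\kappa/\eps)^2$. It follows that $\sqrt G$ exists and that $\deg(G-R^2)\leq1$. Moreover, $G=\eps^2tP+O(\eps^4)$. For a suitable choice of sign we get $R=\eps R_0+O(\eps^3)$, where
$$
R_0=t^2-\tfrac12e_1t+m,\qquad m=\tfrac12e_2-\tfrac18e_1^2.
$$
We have $tP-R_0^2=\nu t-m^2$ with $\nu=e_1m-e_3\neq0$. Evaluating at $a_i$ shows that the root $t_*$ of this polynomial satisfies $t_*-a_i=R_0(a_i)^2/\nu$.

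On the plane $a_1=0$ we find
$$
\begin{gathered}
R_0(a_1)=-\tfrac18(a_2-a_3)^2,\\
R_0(a_2)=\tfrac18(a_2-a_3)(3a_2+a_3),\qquad
R_0(a_3)=\tfrac18(a_3-a_2)(a_2+3a_3).
\end{gathered}
$$
In particular no $R_0(a_i)$ vanishes identically. So the residual point is defined, and
$$
u=\eps^2\phi+O(\eps^3),\qquad\phi_i=\frac{\nu a_i}{P'(a_i)R_0(a_i)^2}.
$$
The map $[\phi_1:\phi_2:\phi_3]$ restricts on $a_1=0$ to $[0:(a_2+3a_3)^2:-(3a_2+a_3)^2]$. Hence the closure $Z$ of its image contains the first coordinate line. Since $Z$ is irreducible and $\phi_1\neq0$, we get $Z=\P^2$, and Lemma~\ref{lem:limit} applies.
\end{proof}

\begin{Proposition}\label{prop:lines}
In case \textup{(ii)} of Lemma~\ref{lem:normal}, if $A=0$, then $X$ has a $k$-point at which the discriminant $\Delta$ of $F$ with respect to $u_1$ does not vanish.
\end{Proposition}

\begin{proof}
Let $b_{ij}$ be the coefficient of $u_i^2u_j$ in $F$, with indices taken modulo three. The branch divisor passes through $(\infty,0,0)$, and there its local equation has linear part $b_{12}u_2+b_{13}u_3$. Since it is smooth, $(b_{12},b_{13})\neq(0,0)$. The Galois group induces the cyclic permutations of the indices. After renumbering we may therefore assume that $b_{12},b_{23},b_{31}$ are all nonzero, while $b_{21},b_{32},b_{13}$ are all zero or all nonzero. The part of lowest degree of $\Delta$ is $-4(b_{12}u_2+b_{13}u_3)$, which does not vanish at $[0:1:0]$.

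Let $\lambda\in L_{K_0}$ be the generic element. For the pair $(\eps\lambda,a)$, Lemma~\ref{lem:contact} gives
$$
\sqrt G-R=\frac{\eps^3}2\sum_i\frac{\rho_i(a)}{t-a_i}+O(\eps^4),\qquad
c(\eps\lambda,a)=\frac{\eps^3}2\sum_i\rho_i(a)+\eps^4m,
$$
where $m\in K_0$ and $\rho_i(a)=\lambda_i^2\bigl(b_{ij}\lambda_j(a_i-a_l)+b_{il}\lambda_l(a_i-a_j)\bigr)$ for $\{i,j,l\}=\{1,2,3\}$. Collecting terms,
$$
\sum_i\rho_i(a)=\sum_jg_j(a_{j+1}-a_{j-1}),\qquad g_j=\lambda_j\bigl(b_{j+1,j}\lambda_{j+1}^2-b_{j-1,j}\lambda_{j-1}^2\bigr).
$$
The $g_j$ are nonzero and involve different monomials, so they are distinct. Thus $\sum\rho_i$ is a nonzero $K_0$-linear form on $L_{K_0}$, whose kernel is geometrically spanned by $(1,1,1)$ and $(g_1,g_2,g_3)$. Choose $\alpha\in L_{K_0}\setminus K_0$ in the kernel and $\alpha'\in L_{K_0}$ with $\sum\rho_i(\alpha')=-2m$. Then $a=\alpha+\eps\alpha'$ satisfies $c(\eps\lambda,a)=0$.

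Write $\rho_i=\rho_i(\alpha)$ and $\nu=\sum\rho_i\alpha_i$. Then $G-R^2=\eps^3\Lambda(t)+O(\eps^4)$, where $\Lambda=P_\alpha\sum\rho_i/(t-\alpha_i)$. This polynomial has degree at most one, its coefficient of $t$ is $\nu$, and $\Lambda(\alpha_i)=\rho_iP_\alpha'(\alpha_i)$. If $\nu$ and the $\rho_i$ are nonzero, the residual point is defined and
$$
u=\eps\phi+O(\eps^2),\qquad\phi_i=-\frac{\nu\lambda_i}{\rho_iP_\alpha'(\alpha_i)}.
$$
We claim that they are nonzero, and that the closure $Z$ of the image of $[\phi_1:\phi_2:\phi_3]$ contains the three coordinate points. The claim is unaffected by rescaling or translating $\alpha$. So we may work over $\kb$ and take $\alpha_j=g_j$.

Suppose that all the $b_{ij}$ are nonzero. At the generic point of $\lambda_1=0$ we have
$$
(\alpha_1,\alpha_2,\alpha_3)=(0,\ b_{32}\lambda_2\lambda_3^2,\ -b_{23}\lambda_2^2\lambda_3),\qquad
\rho_3=-\rho_2=\alpha_2\alpha_3.
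$$
There the $\alpha_i$ are distinct, and $\rho_2$, $\rho_3$ and $\nu=\alpha_2\alpha_3(\alpha_3-\alpha_2)$ do not vanish. Permuting the indices cyclically shows that $\rho_1$ is not identically zero either. As $\lambda_1^2$ divides $\rho_1$, the function $\phi_1$ has a pole along $\lambda_1=0$, while $\phi_2$ and $\phi_3$ are regular. Hence $[1:0:0]\in Z$.

Suppose that $b_{21}=b_{32}=b_{13}=0$. Then the monomials $\alpha_{i+1}=-b_{i,i+1}\lambda_i^2\lambda_{i+1}$ define an \'etale covering of the three-dimensional torus, since their exponent matrix has determinant $\pm9$. We have
$$
\rho_i=\alpha_{i+1}(\alpha_{i-1}-\alpha_i)\neq0,\qquad\nu=3\alpha_1\alpha_2\alpha_3-\sum_i\alpha_i^2\alpha_{i+1}\neq0.
$$
Along $\alpha_1=\alpha_3$ the functions $\rho_iP_\alpha'(\alpha_i)$ vanish to orders $2,0,1$ for $i=1,2,3$. Hence again $[1:0:0]\in Z$.

In both cases the other coordinate points are obtained by permuting the indices cyclically, and the claim follows. By Lemma~\ref{lem:limit}, $\Delta$ does not vanish at the residual point. Specializing the four parameters to general elements of $k$ gives the required $k$-point.
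\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:double}]
A unirational variety over an infinite field has rational points. Conversely, let $p\in X(k)$. By Propositions~\ref{prop:general} and~\ref{prop:ramified}, it is enough that $p$ is a ramification point or that $\Delta(p)\neq0$. If neither holds, Proposition~\ref{prop:lines} gives $p'\in X(k)$ with $\Delta(p')\neq0$. This condition says that the fiber of $(\pi_2,\pi_3)$ through $p'$ is smooth, so it does not depend on the coordinates. Hence one of the first two propositions applies at $p'$.
\end{proof}

\section{Verra threefolds}\label{sec:verra}

In this section $X$ is as in Theorem~\ref{intro:verra}. We first attach a rational surface to every rational point which is not exceptional. We then repeat the construction at the generic point of this surface.

Let $p\in X(k)$, and use the equations \eqref{eq:ordinary} or \eqref{eq:special}. Projecting both planes from the images of $p$ gives a rational map
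$$
\psi_p:X\dashrightarrow\Res_{L/k}\P^1,\qquad v=z/w.
$$
Write a point of $\P^2_L$ as $[\xi:v:1]$, so that $z=v/\xi$ and $w=1/\xi$. From now on a bihomogeneous form in $(z,w)$ and $(\bar z,\bar w)$ is evaluated at $(v,1)$ and $(\bar v,1)$, and regarded as a polynomial in $v,\bar v$.

In the ordinary case set
\begin{equation}\label{eq:D-ordinary}
\sigma=a+\bar a-b,\qquad D=(a-\bar a)\sigma+c-\bar c.
\end{equation}
In the special case, assume that $p$ is not a ramification point and rescale $s$ so that $s(p)=1$. Expand $\sqrt F=\sum f_{ij}$ at $p$, with $f_{ij}$ of bidegree $(i,j)$ and $f_{00}=1$, and set
\begin{equation}\label{eq:D-special}
\sigma=-h,\qquad D=(f_{20}-f_{02})\sigma-f_{30}+f_{21}-f_{12}+f_{03}.
\end{equation}

\begin{Definition}\label{def:exceptional}
The point $p$ is \emph{exceptional} if $D$ is the zero polynomial, or if $X_{\kb}$ is special and $p$ is a ramification point.
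\end{Definition}

As the next proof shows, $D=0$ means that on the general fiber of $\psi_p$ the anticanonical section vanishing three times at $p$ vanishes at least four times. So the definition does not depend on the coordinates.

\begin{Lemma}\label{lem:section}
If $p$ is not exceptional, then $\psi_p$ has a rational section defined over $k$.
\end{Lemma}

\begin{proof}
In the ordinary case, multiplying \eqref{eq:ordinary} by $\xi^2\bar\xi^2$ gives the generic fiber of $\psi_p$ as the plane cubic
$$
\xi\bar\xi(\xi+\bar\xi+b)+a\bar\xi^2+\bar a\xi^2+c\bar\xi+\bar c\xi+e=0.
$$
The point $p$ corresponds to its point at infinity in the direction $\xi+\bar\xi=0$. On the line $\xi+\bar\xi=\sigma$ the equation becomes $-D\xi+a\sigma^2+c\sigma+e=0$. Its solution is
$$
\xi=\frac{a\sigma^2+c\sigma+e}{D},\qquad\bar\xi=-\frac{\bar a\sigma^2+\bar c\sigma+e}{D}.
$$
These two expressions are conjugate, because $\bar\sigma=\sigma$ and $\bar D=-D$. So the section is defined over $k$.

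In the special case, the first equation in \eqref{eq:special} becomes $\xi+\bar\xi=\sigma$. Put $\xi=(\sigma+t\sqrt d)/2$, and let $k'$ be the function field of $\Res_{L/k}\P^1$. The generic fiber is $y^2=G(t)$, where $G=\xi^2\bar\xi^2F\in k'[t]$ is a quartic. It has the square root
$$
\sqrt G=\sum_{i,j}f_{ij}\,\xi^{1-i}\bar\xi^{1-j}\in k'((t^{-1})).
$$
Let $R\in k'[t]$ be its polynomial part. Substituting $\bar\xi=\sigma-\xi$ and expanding at $\xi=\infty$, we find that $\sqrt G-R$ begins with $D\xi^{-1}$. Hence $G-R^2$ has degree exactly one. If $t_0$ is its root, then $(t_0,R(t_0))$ is a $k'$-point of the generic fiber.
\end{proof}

\begin{Lemma}\label{lem:smooth-conic}
Assume that $p$ is not a ramification point and that the fiber of $\pi_2$ through $p$ is smooth. Then $p$ is not exceptional.
\end{Lemma}

\begin{proof}
The fiber is given by $\bar z=\bar w=0$. In the ordinary case it is the conic $x_0w+a(z,w)=0$, which is smooth exactly when the coefficient $\gamma$ of $z^2$ in $a$ is nonzero. By \eqref{eq:D-ordinary}, the coefficient of $v^4$ in $D$ is $\gamma^2$.

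In the special case the fiber is the conic $s^2=F(z,0,0,0)$. It is smooth exactly when the right-hand side is not a square, that is, when the coefficient $\gamma$ of $z^2$ in $f_{20}$ is nonzero. By \eqref{eq:D-special}, the coefficient of $v^3\bar v$ in $D$ is $-\gamma$ times the coefficient of $z\bar z$ in $h$, and the latter is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:verra}]
The two fibers through a $k$-point are conjugate, so (ii) follows from Lemma~\ref{lem:smooth-conic}.

We prove (i). Let $p$ be a $k$-point which is not exceptional, and let $M\subset X$ be the closure of the section given by Lemma~\ref{lem:section}. It is a $k$-rational surface. Set $K=k(M)$, and let $q\in X(K)$ be the generic point of $M$. Since $K/k$ is purely transcendental, $\rho(X_K)=1$.

Every surface in $X$ is ample, so $M$ dominates both planes. Thus the fibers $C_1,C_2$ of $\pi_1,\pi_2$ through $q$ are geometric generic fibers. They are smooth, and they lie in no surface defined over $\kb$. In the special case $M$ is not the ramification divisor, which is a K3 surface. By Lemmas~\ref{lem:smooth-conic} and~\ref{lem:section}, applied over $K$, the map $\psi_q$ has a rational section. This section is a rational map
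$$
M\times\Res_{L/k}\P^1\dashrightarrow X
$$
from a $k$-rational variety. We show that it is dominant.

If not, the closure of its image is a geometrically integral surface $M'\subset X$, and $M'_K$ is the closure of the section. So $\psi_q$ is birational on $M'_K$. Write $M'\sim m(H_1+H_2)$ with $m\geq1$. Over $\overline K$ choose general lines $\ell_i\subset\P^2$ through $\pi_i(q)$, and set $E=\pi_1^{-1}(\ell_1)\cap\pi_2^{-1}(\ell_2)$. Since $H_1^2H_2=H_1H_2^2=2$,
\begin{equation}\label{eq:four}
M'\cdot E=4m\geq4.
\end{equation}

Outside $C_1\cup C_2$ the curve $E$ is a general fiber of $\psi_q$, and there it meets $M'$ in one reduced point. The set $M'\cap(C_1\cup C_2)$ is finite. As the $\ell_i$ are general, the only points of this set which can lie on $E$ are those with the same image as $q$ in $\P^2\times\P^2$. These are $q$ and, in the special case, its image under the covering involution.

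Each of these points lies over the generic point of a surface in $X$, so it is not a singular point of $M'$. At each of them the tangent space of $X$ is identified with $\{w+\bar w=0\}$. In the coordinates $(z,w,\bar z,\bar w)$, the curve $E$ is smooth there with tangent vector $(v,1,-v',-1)$, where $v,v'$ are the slopes of $\ell_1,\ell_2$. These vectors span the tangent space as $v,v'$ vary, so a general $E$ is not tangent to $M'$. Each of the two points thus contributes at most one to the intersection number. We obtain $M'\cdot E\leq3$, contradicting \eqref{eq:four}. This proves (i).

For (iii) we count parameters over $\kb$. The condition $D=0$ makes sense at every point of $X_{\kb}$ at which the equation has nonzero linear part in both groups of variables, with $\bar a,\bar c$ now independent of $a,c$. Fix such a point of $\P^2\times\P^2$ and the terms of degree at most two of the equation. As $c$ and $\bar c$ vary, $c-\bar c$ runs through the span of the eight monomials $v^i\bar v^j$ with $0\leq i,j\leq2$ and $(i,j)\neq(2,2)$. Hence $D=0$ imposes at least eight independent conditions. The point moves in a variety of dimension four, so the divisors of bidegree $(2,2)$ having such a point lie in a proper closed subset of the linear system.
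\end{proof}

\section{Applications}\label{sec:applications}

We finish by combining our results with those for the geometrically rational families, and by specializing the ground field.

\begin{proof}[Proof of Theorem~\ref{intro:all}]
If $X$ is $k$-unirational, then $X(k)$ is Zariski dense. For the converse we go through the eight families of \cite{Pro13}. If $X_{\kb}$ is in one of the six rational families, then $X$ is $k$-unirational as soon as $X(k)\neq\varnothing$, by \cite{KP24}. Theorem~\ref{intro:double} gives the same conclusion for double covers of $(\P^1)^3$, and Theorem~\ref{intro:verra}(i),(iii) gives it for general ordinary Verra threefolds.

For an arbitrary Verra threefold, the exceptional points lie in a proper closed subset by Theorem~\ref{intro:verra}(ii). So Theorem~\ref{intro:verra}(i) applies whenever $X(k)$ is dense. If $k$ is large, then $X(k)$ is dense as soon as it is nonempty.
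\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:mori}]
The generic fiber $X$ is a smooth Fano threefold over $k=\C(t)$ with $\rho(X_{\kb})\geq2$. Since $\mathcal X$ is $\mathbb Q$-factorial and $\rho(\mathcal X/\P^1)=1$, we have $\rho(X)=1$. A smooth projective rationally connected variety over $\C(t)$ has a rational point \cite{GHS03}, and then its rational points are Zariski dense \cite[Theorem~IV.6.10]{Kol96}. By Theorem~\ref{intro:all}, the field $\C(\mathcal X)=k(X)$ embeds in a purely transcendental extension of $\C(t)$.
\end{proof}

\begin{Corollary}\label{cor:equivariant}
Let $Y$ be a smooth complex double cover of $(\P^1)^3$ branched in tridegree $(2,2,2)$. Let $\Gamma$ be a finite group of automorphisms of $Y$ such that $\Pic(Y)^\Gamma$ has rank one. If $\Gamma$ fixes a point of $Y$, then there is a dominant $\Gamma$-equivariant rational map from a linear representation of $\Gamma$ to $Y$.
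\end{Corollary}

\begin{proof}
Let $V$ be a faithful representation of $\Gamma$ and set $k=\C(V)^\Gamma$. Let $X$ be the generic fiber of $(V\times Y)/\Gamma\to V/\Gamma$. It is a form of $Y$ with $\rho(X)=1$, and the fixed point gives a $k$-point of $X$. By Theorem~\ref{intro:double} there is a dominant rational map $\Aff^n_k\dashrightarrow X$. Extending scalars to $\C(V)$ gives a dominant equivariant map $V\times\Aff^n\dashrightarrow Y$, where $\Gamma$ acts trivially on $\Aff^n$.
\end{proof}

\end{document}
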